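\documentclass{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\seq}{\rightarrow}
\newcommand{\impl}{\supset}
\newcommand{\sub}[2]{[#1\backslash #2]}
\newcommand{\qc}[1]{|#1|_{\mathrm{q}}}
\newcommand{\lr}[1]{{#1}_{\mathrm{l}}}
\newcommand{\rr}[1]{{#1}_{\mathrm{r}}}
\newcommand{\cut}{\mathrm{cut}}

\begin{document}

\begin{frontmatter}

\title{Introduction of Quantified Cuts without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cut-introduction method of Hetzl, Leitsch, Reis and Weller rests on a size-preserving correspondence between proofs with $\Pi_1$-cuts, extended Herbrand-sequents and tree grammars. Their proof uses iterated Craig interpolation and an analysis of cut-elimination. We give a short, self-contained proof which replaces both by one propositional tautology, a finite form of the drinker principle. The cut-formulas are written down explicitly, and the depth bound for the resulting proof drops from exponential in the number of cuts to linear in the size of the extended Herbrand-sequent. We also rederive the exponential compression achieved by the method.
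\end{abstract}

\end{frontmatter}

\section{Introduction}

Gentzen's cut-elimination~\cite{Gentzen} removes the lemmas from a proof, often at a high price in length. Cut-introduction goes the other way: it takes a cut-free proof, such as one found by a theorem prover, and looks for lemmas that shorten it. Hetzl, Leitsch, Reis and Weller~\cite{HLRW} gave a method that does this with lemmas $\forall x\,A$, where $A$ is quantifier-free. It compresses the terms of the given proof into a tree grammar and then turns the grammar into a proof with cuts.

The theorem behind the method says that, for a skolemized prenex sequent and a number $l$, either all or none of the following exist:
\begin{itemize}
\item[(a)] a proof with $\Pi_1$-cuts and $l$ weak quantifier inferences;
\item[(b)] an extended Herbrand-sequent of size $l$;
\item[(c)] a totally rigid acyclic tree grammar of size $l$ that generates the terms of a Herbrand-sequent.
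\end{itemize}
This is the content of Theorems~2, 4 and~5 of~\cite{HLRW} and of their general forms, Theorems~7--9.\footnote{Numbers refer to the arXiv version of January 2014.} Two steps of the proof given there are substantial. To get from (b) to (a), the cut-formulas are repaired one after another by Craig interpolants until the sequent has a proof of a special linear shape. To get from (b) to (c), results are imported that track a grammar through cut-elimination~\cite{Hetzl12,HS}.

Both steps follow in a few lines from one observation. An extended Herbrand-sequent records a cut as a formula $I=A(\alpha)\impl\bigwedge_{s\in S}A(s)$, and under every valuation one of the instances $I\sub{\alpha}{s}$, $s\in S$, is true. There are two ways to use this for removing $I$ from the sequent. We can cut on $\forall\alpha\,\neg I$, which is refuted with $|S|$ quantifier inferences, and obtain (a). Or we can substitute the terms of $S$ for $\alpha$, and obtain (c).

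The correspondence between proofs and grammars is due to Hetzl~\cite{Hetzl12}, and introduction of a single cut was first treated in~\cite{HLW}. Among later papers, \cite{HLRTW} refers to~\cite{HLRW} for the passage from (b) to (a), while~\cite{EHLRW} works with a system of solution conditions instead of a single sequent; see also~\cite{EH,Ebner}. For the canonical solution of a grammar, though not for arbitrary extended Herbrand-sequents, it is already observed in~\cite{HLRW} that interpolation is unnecessary. Herbrand-sequents can be extracted from proofs with arbitrary cuts by functional interpretation or by recursion schemes~\cite{GK,AHL,Enqvist}. These methods are more general than ours and need higher types.

Several of our ingredients are old. The observation above is a finite form of Smullyan's drinker principle~\cite{Smullyan}, and we use it much as one discharges a Henkin axiom. Removing $I$ by substitution is the elimination of critical formulas from the first $\varepsilon$-theorem~\cite{HB,MZ}; the analogy with the $\varepsilon$-calculus is pointed out in~\cite{HLRW}. Reading off a tautology from a proof with cuts goes back to~\cite{Hetzl09}. The step from (c) to (b) is the canonical solution of~\cite{HLW,HLRW}, which we repeat. Our contribution is the construction in Proposition~\ref{prop.build} with its linear bound, which we have not seen in the literature, and the resulting proof of the whole theorem from the rules of the calculus alone.

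Section~\ref{sec.example} shows the idea on an example. Section~\ref{sec.infra} proves the theorem, directly for end-sequents with blocks of quantifiers. Section~\ref{sec.ci} applies it to the cut-introduction method and to proof compression.

\section{A Motivating Example}
\label{sec.example}

The following is a reduced form of Example~1 of~\cite{HLRW}. Let $F=Px\land\neg Pc$ and consider the tautology
\[
P\alpha\impl Pc,\ P\alpha\land\neg Pc\seq .
\]
It suggests a proof of $\forall x\,F\seq$ with a cut on $\forall x\,Px$, in which $F$ is instantiated with the eigenvariable $\alpha$ and the cut-formula with $c$. This does not work. The instance $F\sub{x}{\alpha}$ is confined to the left branch of the cut, and on the right $Pc$ alone is no contradiction.

Instead, we leave the implication intact and cut on its negation. With idle side formulas omitted, the proof is
\[
\infer[\cut]{\forall x\,F\seq}{
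 \infer[\rr\forall]{\forall x\,F\seq\forall x\,\neg(Px\impl Pc)}{
  \infer[\rr\neg]{\forall x\,F\seq\neg(P\alpha\impl Pc)}{
   \infer[\lr\forall]{P\alpha\impl Pc,\ \forall x\,F\seq}{
    P\alpha\impl Pc,\ P\alpha\land\neg Pc\seq}}}
 &
 \infer[\lr\forall]{\forall x\,\neg(Px\impl Pc)\seq}{
  \infer[\lr\neg]{\neg(Pc\impl Pc)\seq}{\seq Pc\impl Pc}}
}
\]
Each of $\alpha$ and $c$ is used in exactly one $\lr\forall$-inference. The given tautology is used as a whole, and the right branch does not depend on $F$. For this reason the construction works in general.

\section{Proof-Theoretic Infrastructure}
\label{sec.infra}

Figure~\ref{fig.plan} shows the four translations that make up the proof.

\begin{figure}[h]
\[
\text{proof with $\Pi_1$-cuts}
\quad
\underset{\text{Prop.~\ref{prop.build}}}{\overset{\text{Prop.~\ref{prop.read}}}{\rightleftarrows}}
\quad
\text{extended Herbrand-sequent}
\quad
\underset{\text{Prop.~\ref{prop.canonical}}}{\overset{\text{Prop.~\ref{prop.language}}}{\rightleftarrows}}
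\quad
\text{grammar}
\]
\caption{The four translations}
\label{fig.plan}
\end{figure}

\subsection{Proofs and Herbrand-Sequents}

As in~\cite{HLRW}, the calculus is $\mathbf{G3c}$ with context-sharing cut~\cite{TS}. Its axioms are atomic and may have side formulas. The \emph{weak} quantifier rules $\lr\forall$ and $\rr\exists$ keep their principal formula and instantiate its whole block of quantifiers. It does not matter below whether sequents consist of sets or of multisets. We write $|\pi|$ for the number of inferences of a proof $\pi$, and $\qc{\pi}$ for its \emph{quantifier complexity}, the number of weak quantifier inferences. In a \emph{proof with $\Pi_1$-cuts}, each cut-formula is $\forall x\,A$ with $A$ quantifier-free. Quantifier-free cuts may be admitted too; we never construct any. The signature is assumed to contain a constant $c$.

A \emph{$\Sigma_1$-sequent} $E$ has formulas $\forall\bar x\,F$ in its antecedent and formulas $\exists\bar x\,F$ in its succedent, where $F$ is quantifier-free and $\bar x$ may be empty. Free variables are allowed. For each quantified formula $Q$ of $E$ take a new function symbol $f_Q$. If $Q$ has variables $\bar x$ and matrix $F$, the \emph{instance term} $f_Q(\bar t)$ names the formula $F\sub{\bar x}{\bar t}$. For a finite set $U$ of instance terms, $E[U]$ arises from $E$ by replacing each quantified formula by those of its instances that are named in $U$. If $E[U]$ is a tautology, it is a \emph{Herbrand-sequent} of $E$. We write $\Theta,E[U]$ for the result of adding the formulas $\Theta$ to its antecedent.

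\begin{definition}
\label{def.ext}
Let $U$ be a finite set of instance terms and let $\alpha_1,\ldots,\alpha_n$ be distinct variables, none of them free in $E$. For $1\le i\le n$ let $S_i$ be a finite non-empty set of terms and $A_i$ a quantifier-free formula, such that
\begin{equation}
\text{$\alpha_i$ occurs neither in $S_i,\ldots,S_n$ nor in $A_{i+1},\ldots,A_n$.}
\tag{V}
\end{equation}
The \emph{cut-implications} are the formulas $I_i=A_i\impl\bigwedge_{s\in S_i}A_i\sub{\alpha_i}{s}$. If the sequent
\[
H\ =\ I_1,\ldots,I_n,\,E[U]
\]
is a tautology, it is an \emph{extended Herbrand-sequent} of $E$, with \emph{eigenvariables} $\alpha_i$ and \emph{size} $|H|=|U|+\sum_i|S_i|$.
\end{definition}

By (V), $\alpha_i$ does not occur in $I_{i+1},\ldots,I_n$. Unlike~\cite{HLRW}, we allow variables other than the $\alpha_i$ to occur and call them \emph{parameters}. They are convenient in an induction and will be removed in Theorem~\ref{thm.main}.

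\begin{lemma}
\label{lem.drinker}
Every valuation satisfies $I_i\sub{\alpha_i}{s}$ for some $s\in S_i$.
\end{lemma}
\begin{proof}
The formula $B=\bigwedge_{s\in S_i}A_i\sub{\alpha_i}{s}$ does not contain $\alpha_i$, so $I_i\sub{\alpha_i}{s}$ is $A_i\sub{\alpha_i}{s}\impl B$. If $B$ is true, take any $s$. Otherwise take an $s$ whose conjunct is false.
\end{proof}

\begin{proposition}
\label{prop.build}
If $H$ is an extended Herbrand-sequent of $E$, then $E$ has a proof $\pi$ with $\Pi_1$-cuts and $\qc{\pi}=|H|$. Its cut-formulas are $D_i=\forall x\,\neg I_i\sub{\alpha_i}{x}$ for $1\le i\le n$.
\end{proposition}
\begin{proof}
Let $E$ be $\Gamma\seq\Delta$. Take a cut-free propositional proof $\psi$ of $H$, add the quantified formulas of $E$ as side formulas, and apply one weak quantifier inference for each element of $U$. This proves $I_1,\ldots,I_n,\Gamma\seq\Delta$. Now remove $I_1,\ldots,I_n$ in this order. With $\Pi=I_{i+1},\ldots,I_n,\Gamma$, the $i$-th step is
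\[
\infer[\cut]{\Pi\seq\Delta}{
 \infer[\rr\forall]{\Pi\seq\Delta,D_i}{
  \infer[\rr\neg]{\Pi\seq\Delta,\neg I_i}{I_i,\Pi\seq\Delta}}
 &
 \infer[\lr\forall\ (|S_i|\text{ times})]{D_i,\Pi\seq\Delta}{
  \infer[\lr\neg\ (|S_i|\text{ times})]{(\neg I_i\sub{\alpha_i}{s})_{s\in S_i},D_i,\Pi\seq\Delta}{
   D_i,\Pi\seq\Delta,(I_i\sub{\alpha_i}{s})_{s\in S_i}}}
}
\]
The eigenvariable condition holds because $\alpha_i$ is not free in $\Pi$, $\Delta$ or $D_i$. The top right sequent has a cut-free propositional proof by Lemma~\ref{lem.drinker}. In total there are $|U|+\sum_i|S_i|$ weak quantifier inferences.
\end{proof}

\begin{remark}
\label{rem.linear}
Let $\|\cdot\|$ count occurrences of atoms and connectives, with one instance written out in $H$ for each element of $U$. Applying $\rr\impl$ to each $I_i\sub{\alpha_i}{s}$ and then splitting one copy of $B$ by $\rr\land$ reduces the top right sequent to the identities $A_i\sub{\alpha_i}{s}\seq A_i\sub{\alpha_i}{s}$. So the $i$-th step takes $O(\|I_i\|)$ inferences, and
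\[
|\pi|\ \le\ |\psi|+O(\|H\|).
\]
Each inference of $\psi$ decomposes a connective, so $\psi$ can be taken of depth at most $\|H\|$. Hence $\pi$ has depth $O(\|H\|)$. The bound in~\cite[Remark~1]{HLRW} is $K^n\|H\|$ for a constant $K$.
\end{remark}

For the converse we use the usual inversion of $\rr\forall$. Given a proof of $\Gamma\seq\Delta,\forall x\,A$ with distinct eigenvariables and a new variable $\alpha$, replace the ancestors of $\forall x\,A$ by $A\sub{x}{\alpha}$. Delete the $\rr\forall$-inferences that introduced them, and rename the eigenvariables of these inferences to $\alpha$. Since axioms are atomic, this gives a proof of $\Gamma\seq\Delta,A\sub{x}{\alpha}$. No inference has been added, and $\Pi_1$-cuts remain $\Pi_1$-cuts.

\begin{proposition}
\label{prop.read}
If $E$ has a proof $\pi$ with $\Pi_1$-cuts, then it has an extended Herbrand-sequent $H$ with $|H|\le\qc{\pi}$.
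\end{proposition}
\begin{proof}
We use induction on $|\pi|$. Whenever the induction hypothesis supplies a sequent, we rename its eigenvariables to new ones. We write $\Theta',\Theta''$ for the lists of cut-implications and $U',U''$ for the instance terms of these sequents. As $E$ is a $\Sigma_1$-sequent, there are four cases.

If $E$ is an axiom, take $E[\emptyset]$. If $\pi$ ends in a weak quantifier inference on $Q$ with terms $\bar t$, take the sequent for the premise and add $f_Q(\bar t)$ to $U'$. If $\pi$ ends in a propositional inference or a quantifier-free cut, take $\Theta',\Theta'',E[U'\cup U'']$, omitting $\Theta''$ and $U''$ if there is only one premise. It follows from the sequents for the premises by weakening and the same inference, so it is a tautology.

Finally, let $E=\Gamma\seq\Delta$ be obtained by a cut on $\forall x\,A$. For the right premise $\forall x\,A,\Gamma\seq\Delta$ the induction hypothesis gives a tautology
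\[
H''\ =\ \Theta'',\,(A\sub{x}{s})_{s\in S},\,E[U''],
\]
where $S$ collects the terms for the cut-formula. If $S$ is empty, take $H''$. Otherwise choose a new variable $\alpha$ and invert the left premise. The induction hypothesis for $\Gamma\seq\Delta,A\sub{x}{\alpha}$ gives a tautology $H'$, which is $\Theta',E[U']$ with $A\sub{x}{\alpha}$ added to the succedent. By weakening, $\lr\land$ and $\lr\impl$,
\[
H\ =\ \Theta',\ \ A\sub{x}{\alpha}\impl\bigwedge_{s\in S}A\sub{x}{s},\ \ \Theta'',\ \ E[U'\cup U'']
\]
is a tautology. Condition (V) holds in the displayed order, because the eigenvariables of $\Theta'$ occur only in $H'$, and $\alpha$ occurs neither in $S$ nor in $\Theta''$. Moreover $|H|\le|H'|+|H''|\le\qc{\pi}$.
\end{proof}

\subsection{Proofs and Grammars}

A grammar is what remains of Definition~\ref{def.ext} when the formulas are forgotten.

\begin{definition}
\label{def.grammar}
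A \emph{grammar} for $E$ is an expression $G=U\circ_{\alpha_1}S_1\cdots\circ_{\alpha_n}S_n$ with $U,\alpha_i,S_i$ as in Definition~\ref{def.ext}; in particular $\alpha_i$ does not occur in $S_i,\ldots,S_n$. Its \emph{size} is $|G|=|U|+\sum_i|S_i|$. Its \emph{language} is $L(G)=L_n$, where
\[
L_0=U,\qquad L_i=\{u\sub{\alpha_i}{s}\mid u\in L_{i-1},\ s\in S_i\}.
\]
The grammar underlying an extended Herbrand-sequent $H$ is denoted by $G(H)$.
\end{definition}

\begin{remark}
Without parameters, this is the usual notation for the totally rigid acyclic tree grammar with start symbol $\tau$ and productions $\tau\to u$ for $u\in U$ and $\alpha_i\to s$ for $s\in S_i$. Rigidity means that, within a derivation, all occurrences of a non-terminal end up as the same term. The two notions of language agree, as is well known~\cite{HS}. Indeed, using one fixed production for each non-terminal gives a rigid derivation. Conversely, given a rigid derivation starting with $\tau\to u$, pick for each $\alpha_i$ a production $\alpha_i\to s_i$ used in it, or any production if $\alpha_i$ does not occur. By downward induction on $i$, each $\alpha_i$ that occurs ends up as $s_i\sub{\alpha_{i+1}}{s_{i+1}}\cdots\sub{\alpha_n}{s_n}$. So the derived term is $u\sub{\alpha_1}{s_1}\cdots\sub{\alpha_n}{s_n}$.\footnote{Any totally rigid acyclic grammar for a set of instance terms can be put into this shape without gaining a production or losing a term. Give the productions whose right-hand side is an instance term to a new start symbol, and of the others keep those without symbols $f_Q$. Repeatedly delete non-terminals without productions, together with the productions that mention them. Then order the non-terminals by acyclicity. Similarly, a cut-implication with $S_i=\emptyset$ is trivially true and can be dropped. Any loss in size is made up by the padding in Theorem~\ref{thm.main}.}
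\end{remark}

\begin{proposition}
\label{prop.language}
If $H$ is an extended Herbrand-sequent of $E$, then $E[L(G(H))]$ is a tautology.
\end{proposition}
\begin{proof}
We show by induction on $i$ that $H_i=I_{i+1},\ldots,I_n,E[L_i]$ is a tautology. We have $H_0=H$. For $i\ge1$, fix a valuation, and by Lemma~\ref{lem.drinker} an $s\in S_i$ that makes $I_i\sub{\alpha_i}{s}$ true. Substituting $s$ for $\alpha_i$ in the tautology $H_{i-1}$ gives, by (V), the tautology
\[
I_i\sub{\alpha_i}{s},\ I_{i+1},\ldots,I_n,\ E\big[L_{i-1}\sub{\alpha_i}{s}\big].
\]
Its first formula is true and $L_{i-1}\sub{\alpha_i}{s}\subseteq L_i$, so $H_i$ is true. The case $i=n$ is the claim.
\end{proof}

\subsection{Cut-Introduction}

It remains to find formulas for a given grammar. For $1\le i\le n+1$ let $C_i$ be the conjunction of the antecedent formulas and the negated succedent formulas of $E[L_{i-1}]$. Thus $C_i$ is true exactly when $E[L_{i-1}]$ is false. The formulas $C_1,\ldots,C_n$ form the \emph{canonical solution} of~\cite{HLRW}.

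\begin{proposition}
\label{prop.canonical}
If $G$ is a grammar and $E[L(G)]$ is a tautology, then $A_i=C_i$ defines an extended Herbrand-sequent $H$ of $E$ with $G(H)=G$.
\end{proposition}
\begin{proof}
Condition (V) holds because $\alpha_1,\ldots,\alpha_{i-1}$ do not occur in $L_{i-1}$. By the definition of $L_i$, the cut-implication $I_i$ is equivalent to $C_i\impl C_{i+1}$. A valuation falsifying $H$ would satisfy $C_1$ and all $I_i$, hence $C_{n+1}$, and so would falsify $E[L(G)]$.
\end{proof}

\begin{theorem}
\label{thm.main}
For a closed $\Sigma_1$-sequent $E$ and a number $l$, the following are equivalent.
\begin{itemize}
\item[(a)] $E$ has a proof $\pi$ with $\Pi_1$-cuts and $\qc{\pi}=l$.
\item[(b)] $E$ has an extended Herbrand-sequent $H$ with $|H|=l$.
\item[(c)] There is a grammar $G$ with $|G|=l$ such that $E[L(G)]$ is a tautology.
\end{itemize}
In (b) and (c) one may require that there are no parameters. The grammars in (c) are exactly the grammars $G(H)$ of the sequents in (b).
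\end{theorem}
\begin{proof}
Propositions~\ref{prop.language} and~\ref{prop.canonical} give the equivalence of (b) and (c) and the last sentence. Proposition~\ref{prop.build} leads from (b) to (a), and Proposition~\ref{prop.read} leads from (a) to an extended Herbrand-sequent of size at most $l$. In any such sequent we may substitute $c$ for all parameters, which preserves tautologies and does not increase the size. We then pad it to size exactly $l$: a new eigenvariable with term set $\{c\}$ and formula $\bot$ adds $1$ to the size.
\end{proof}

\section{The Method CI}
\label{sec.ci}

The \emph{term set} of a cut-free proof of $E$ consists of the instance terms of its weak quantifier inferences. The nondeterministic method CI of~\cite{HLRW} has five steps:
\begin{itemize}
\item[(1)] read off the term set $T$ of the input proof;
\item[(2)] find a small grammar $G$ with $L(G)=T$;
\item[(3)] form the canonical solution;
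\item[(4)] optionally, simplify its formulas;
\item[(5)] turn the resulting extended Herbrand-sequent into a proof.
\end{itemize}
Proposition~\ref{prop.build} carries out step (5) for whichever extended Herbrand-sequent step (4) delivers.

\subsection{Inverting Cut-Elimination}

\begin{corollary}
\label{cor.realize}
Let $T$ be the term set of a cut-free proof of $E$, and let $G$ be a grammar with $L(G)\supseteq T$. Then $E$ has a proof with $\Pi_1$-cuts and quantifier complexity $|G|$, in which the end-sequent is instantiated with $U$, and the $i$-th cut has eigenvariable $\alpha_i$ and is instantiated with $S_i$.
\end{corollary}
\begin{proof}
On a cut-free proof, the induction of Proposition~\ref{prop.read} yields the tautology $E[T]$. So $E[L(G)]$ is a tautology, and Propositions~\ref{prop.canonical} and~\ref{prop.build} apply.
\end{proof}

Thus every grammar for $T$ is the grammar of a proof. In~\cite[Theorem~16]{HLRW} this fact is combined with a separate result of Hetzl and Stra{\ss}burger~\cite{HS}, that non-erasing reduction of simple proofs preserves the language, to conclude that CI inverts such reductions up to equality of grammars. Corollary~\ref{cor.realize} supplies the first ingredient. We neither use nor reprove the second.

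\subsection{Proof Compression}

We take step (4) to be \emph{forgetful resolution}, which in~\cite{HLRW} works as follows. For $i=n,\ldots,1$, it starts from those clauses of $C_i$ that contain $\alpha_i$. It repeatedly replaces two clauses by their resolvent, provided the resulting formula $A$ makes
\[
(A\sub{\alpha_i}{s})_{s\in S_i},\ I_{i+1},\ldots,I_n,\ E[L_{i-1}]
\]
a tautology. A smallest formula found in this way becomes $A_i$.

Fix $b\ge2$. For $n\ge1$ let $N=b^{n+1}$ and
\[
E_n\ =\ Pa,\ \forall x\,(Px\impl Pfx)\seq Pf^Na .
\]
There is only one quantified formula, so we omit the symbol $f_Q$. The case $b=2$ of the next theorem is~\cite[Theorem~17]{HLRW}, with the same choices in steps (2)--(4).

\begin{theorem}
\label{thm.compress}
Every cut-free proof of $E_n$ has quantifier complexity at least $N$ and length at least $2N$. Applied to a shortest one, CI has a run that returns a proof of quantifier complexity $b(n+1)$ and length $O(n)$.
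\end{theorem}
\begin{proof}
Let $T=\{f^ja\mid j<N\}$ and $t=f^ja\in T$. Make exactly the atoms $Pa,\ldots,Pf^ja$ true. Then $Pt\impl Pft$ is the only false instance of the quantified formula. Suppose a cut-free proof had no $\lr\impl$-inference on this instance. If we count it and the quantified formula as true, all inferences preserve truth, yet $E_n$ is false. So each $t\in T$ needs its own $\lr\impl$-inference, and hence its own $\lr\forall$-inference. These $2N$ inferences also suffice, so a shortest proof has term set $T$.

For step (2), put $\alpha_{n+1}=a$ and $S_i=\{f^{jb^i}\alpha_{i+1}\mid j<b\}$ for $0\le i\le n$, and choose
\[
G=S_0\circ_{\alpha_1}S_1\cdots\circ_{\alpha_n}S_n .
\]
Expansion in base $b$ gives $L_i=\{f^j\alpha_{i+1}\mid j<b^{i+1}\}$. Hence $L(G)=T$ and $|G|=b(n+1)$.

Let $B_i=\neg P\alpha_i\lor Pf^{b^i}\alpha_i$ for $1\le i\le n+1$, and let $B_0=P\alpha_0\impl Pf\alpha_0$ for a new variable $\alpha_0$. For $0\le i\le n$, the sequent
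\begin{equation}
(B_i\sub{\alpha_i}{s})_{s\in S_i}\seq B_{i+1}
\tag{$*$}
\end{equation}
composes a chain of $b$ implications. So it has a cut-free proof whose length depends only on $b$.

In step (4), assume that $B_{i+1},\ldots,B_n$ have been chosen. The clauses of $C_i$ that contain $\alpha_i$ form the chain $\neg Pf^j\alpha_i\lor Pf^{j+1}\alpha_i$, $j<b^i$. Each resolution merges two adjacent links. So every formula reached implies $B_i$, and $B_i$ is the last and smallest of them. They all pass the test, since by ($*$) the instances of $B_i$ together with $I_{i+1},\ldots,I_n$ imply $B_{n+1}=\neg Pa\lor Pf^Na$. Hence $A_i=B_i$.

To prove the resulting sequent $H$, apply $\lr\impl$ backwards to $I_n,\ldots,I_1$ in turn, always continuing with the left premise. Each right premise, and the last left premise, is closed in a bounded number of inferences by the corresponding chain ($*$). So $H$ has a proof of length $O(n)$. As $\|H\|=O(n)$, Proposition~\ref{prop.build} and Remark~\ref{rem.linear} give the claim.
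\end{proof}

\begin{remark}
In this example one can also replace the $\lr\impl$-inference on $I_i$ by a cut on $\forall x\,B_i\sub{\alpha_i}{x}$, at the cost of one $\rr\forall$- and $b$ $\lr\forall$-inferences. This is the form of proof given in~\cite{HLRW}, and it has length $O(n)$ too. As for step (2), every grammar $G'$ satisfies $|L(G')|\le|U|\prod_i|S_i|\le3^{|G'|/3}$, because $k\le3^{k/3}$ for all $k\in\mathbb{N}$. So the grammar chosen above is minimal for $b=3$, and minimal up to a constant factor for $b=2$.
\end{remark}

\section{Conclusion and Future Work}

Lemma~\ref{lem.drinker} lets us discharge a cut-implication either by a cut or by substitution. This accounts for both of the difficult directions in the correspondence between proofs, extended Herbrand-sequents and grammars. No step of the propositions depends on $\alpha_i$ being a single variable, so they hold for blocks of quantifiers in the cut-formulas as well.

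The simplicity has a price. The cut-formula $D_i$ is equivalent to $\forall\alpha_i\,(A_i\land\neg\bigwedge_{s\in S_i}A_i\sub{\alpha_i}{s})$ and is refutable, so it is less informative to a human reader than $\forall\alpha_i\,A_i$. It would be useful to know when the second conjunct can be dropped while keeping the linear bound of Remark~\ref{rem.linear}. One may also ask how far the argument extends to $\Pi_2$-cuts, where not every grammar can be realized by a cut-formula~\cite{LL}.

\end{document}
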